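\documentclass{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\Z{{\mathbf{Z}}}
\def\sys{{\mathrm{sys}}}
\def\Ima{{\mathrm{Im}\,}}
\def\Rea{{\mathrm{Re}\,}}
\title{The Bolza surface maximizes the extremal length systole in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Every compact Riemann surface of genus two contains a non-separating ring of modulus at least $1/\sqrt2$, and the Bolza surface is the only one on which this bound cannot be improved. This proves a conjecture of Mart\'inez-Granado and Vargas Pallete.
\end{abstract}

A {\em ring} on a Riemann surface is a region $R$ conformally equivalent to a Euclidean cylinder. If this cylinder has circumference $a$ and height $b$, then the closed curves going once around $R$ have extremal length
$$\lambda(R)=a/b,$$
and $1/\lambda(R)$ is the modulus of $R$. The {\em extremal length systole} $\sys(X)$ of a compact Riemann surface $X$ is the infimum of the extremal lengths of all non-trivial free homotopy classes of closed curves. Thus $\sys(X)\leq\lambda(R)$ whenever $R$ is not contractible in $X$.

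In genus one, the maximum of $\sys(X)$ is $2/\sqrt3$. It is attained on the hexagonal torus, and this is a form of Loewner's inequality \cite{Pu}. Mart\'inez-Granado and Vargas Pallete conjectured (see \cite{FMV}) that in genus two the maximum is attained on the {\em Bolza surface} $X_0$, the double cover of the sphere branched over the vertices of a regular octahedron. This surface is known to be extremal for the hyperbolic systole \cite{Jenni}, for the shortest period of the Jacobian \cite{BS}, and for the systolic ratio of non-positively curved metrics \cite{KS}. Fortier Bourque, Mart\'inez-Granado and Vargas Pallete \cite{FMV} proved that
\begin{equation}\label{bolza}
\sys(X_0)=\sqrt2,
\end{equation}
and that $X_0$ is a strict local maximum. As far as I know, the global question has remained open.

Here the conjecture is proved. The approach has some resemblance to Eremenko's work \cite{E} on meromorphic functions with three singular values. He estimates rings in a flat metric with conic singularities and restricted holonomy, and his sharp constant comes from the shortest vector of a lattice. We use the flat metric defined by a shortest vector of the period lattice of $X$. As we need an estimate in the opposite direction, this metric serves to construct the rings.
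\vspace{.1in}

\noindent
{\bf Theorem} {\em Every compact Riemann surface $X$ of genus two contains a non-separating ring $R$ with $\lambda(R)\leq\sqrt2$. If $X$ is not the Bolza surface, one can achieve $\lambda(R)<\sqrt2$. Consequently
$$\sys(X)\leq\sqrt2,$$
with equality if and only if $X$ is the Bolza surface.}
\vspace{.1in}

\noindent
{\bf Remarks}
\vspace{.1in}

1. The proof also solves an extremal problem on the sphere. {\em For any six distinct points of the Riemann sphere, there is a ring of modulus at least $1/(2\sqrt2)$ which separates two of them from the other four. A ring of larger modulus exists if and only if the points are not M\"obius equivalent to the vertices of a regular octahedron.} We derive this after the Theorem.
\vspace{.1in}

2. Li \cite{Li} has recently deduced from a theorem of Chodosh and Vikman \cite{CV} that Loewner's inequality for Riemannian metrics holds in every positive genus. Such inequalities give no upper bound for $\sys(X)$. They measure all curves in one metric, while in the definition of $\sys(X)$ each homotopy class has its own extremal metric.
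\vspace{.1in}

3. We recall that $\lambda(R)$ is the minimum of the Dirichlet integral over the functions in $R$ which tend to $0$ at one end and to $1$ at the other \cite{Ahlfors}. For $v\in H_1(X,\Z)$, let $|v|^2$ be the Dirichlet integral of the harmonic $1$-form Poincar\'e dual to $v$. This defines a Euclidean norm. We write $\langle u,v\rangle$ for the scalar product and $u\cdot v$ for the intersection number.

The differential of the extremal function of $R$, extended by zero, is a weakly closed form dual to the suitably oriented core of $R$. Harmonic forms minimize the Dirichlet integral in their cohomology classes. So if $R_1,R_2$ are disjoint rings whose cores have classes $v_1,v_2$, then
\begin{equation}\label{dir}
|v_i|^2\leq\lambda(R_i),\qquad |v_1\pm v_2|^2\leq\lambda(R_1)+\lambda(R_2).
\end{equation}
It is known that $|v|^2\leq\sqrt2$ for some $v\neq0$, see \cite{BS}, but (\ref{dir}) points the wrong way for our purpose. We will show that passing from a shortest class to a ring costs at most $\sqrt2-|v|^2$.
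\vspace{.1in}

4. We need the following standard facts about Jacobians \cite{FK,BS}. Let $a_1,a_2,b_1,b_2$ be a symplectic basis of $H_1(X,\Z)$, and $\tau=S+iY$ the period matrix. We identify the class $v=\sum(p_ja_j+k_jb_j)$ with the vector $p+\tau k\in\C^2$. Then
$$\bar u^{T}Y^{-1}v=\langle u,v\rangle+i\,u\cdot v.$$
In particular, $G=Y^{-1}$ is the Gram matrix of $a_1,a_2$, and
\begin{equation}\label{norm}
|v|^2=(p+Sk)^TG(p+Sk)+k^TYk.
\end{equation}
The Abel--Jacobi map embeds $X$ in $\C^2/(\Z^2+\tau\Z^2)$. By Riemann's theorem, in genus two its image is a translate of the zero set of the theta function, taken with any characteristic. In particular, $\tau$ determines $X$.
\vspace{.1in}

{\em Proof of the Theorem}.
\vspace{.1in}

Let $c$ be a shortest non-zero class in $H_1(X,\Z)$, and put
$$w=|c|^2.$$
By Remark 4, there is a holomorphic differential $\omega$ with the periods
$$\int_v\omega=\langle c,v\rangle+i\,c\cdot v.$$
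We equip $X$ with the flat metric $|\omega|$. Its area is $w$. The local primitives $x+iy$ of $\omega$ develop this metric into the plane, and they define horizontal and vertical directions on $X$. The imaginary parts of the periods are integers, so we have a map
$$\phi=\Ima\int\omega:\ X\to\R/\Z.$$
We start the integration at a Weierstrass point. Then $\phi\circ J=-\phi$, where $J$ is the hyperelliptic involution. The divisor of $\omega$ has the form $P+J(P)$, so the critical values of $\phi$ are $\pm\phi(P)$.

The non-singular components of the level sets of $\phi$ are closed horizontal geodesics. We orient them so that $\omega$ is positive on them. Each of them has a non-zero period, and therefore is not homologous to zero and does not separate $X$. A whole regular level set represents the class $c$.

Suppose first that $\phi$ has only one critical value. The complement of the critical level consists of cylinders of height $1$ and total circumference $w$. Any one of them is a non-separating ring $R$ with $\lambda(R)\leq w$. In this case we put $h=0$.

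Now suppose that there are two critical values. Then the zeros of $\omega$ are simple, and the component of the level set through each of them is a figure eight. The complement of these two figures consists of flat cylinders with six ends in total, so there are three cylinders $C_0,C_1,C_2$. (This decomposition is well known; compare \cite{EMS}.) None of them separates $X$, so each joins one figure eight to the other.

Let $w_i$, $h_i$ and $c_i$ be the circumference, the height and the homology class of $C_i$. A figure eight has one cylinder on one side and two on the other. So we can number the cylinders in such a way that
$$w_0=w_1+w_2,\qquad w_1\leq w_2,$$
and each end of $C_0$ is attached to one end of $C_1$ and one end of $C_2$.

For $i=1,2$, the sum $h_0+h_i$ is a period of $d\phi$, hence a positive integer. Computing the area, we get $w\geq w_1+w_2$. On the other hand, (\ref{dir}) and the choice of $c$ give $w\leq|c_i|^2\leq w_i/h_i$, that is,
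\begin{equation}\label{height}
h_i\leq w_i/w,\qquad i=0,1,2.
\end{equation}
Hence $h_0+h_i<2$ for $i=1,2$, and so $h_0+h_i=1$. We conclude that for some $h\in(0,1)$,
$$h_1=h_2=h,\quad h_0=1-h,\quad w=w_1+w_2,\quad c=c_0=c_1+c_2.$$
As the critical values are opposite, $\phi$ takes values in $\frac12\Z/\Z$ on the middle circles of the three cylinders.

Everything now depends on estimating the number $h$.
\vspace{.1in}

\noindent
{\bf Lemma 1} {\em We have $h\leq1/3$ and}
\begin{equation}\label{sin}
\sin\frac{\pi h}{2}\leq e^{-\pi w/2}+e^{-\pi w}.
\end{equation}

{\em Proof}. We may assume that $h>0$. Since $\langle c,c_i\rangle=w_i$, we have
$$|c_2|^2-|c_1|^2=\langle c,c_2-c_1\rangle=w_2-w_1.$$
The parallelogram law and $|c_1|^2\geq w$ now give
\begin{equation}\label{par}
|c_1-c_2|^2=2|c_1|^2+2|c_2|^2-w\geq3w+2(w_2-w_1).
\end{equation}
Applying (\ref{dir}) to $C_1$ and $C_2$, we obtain $3w\leq w/h$, which is the first statement.

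To prove (\ref{sin}) we enlarge these two rings. Cut $X$ along the middle circle of $C_0$, and along the four vertical segments in $\overline{C_0}$ which join the zeros of $\omega$ to this circle. We obtain two disjoint rings $R_i\supset C_i$. The ring $R_i$ is a cylinder $|y|<1/2$ of circumference $w_i$ with two vertical slits, one at the heights $h/2\leq y<1/2$ and the other at the heights $-1/2<y\leq-h/2$.

Put $r=\sin(\pi h/2)$ and
$$\Pi=\{z=x+iy:0<y<1/2\}\setminus[ih/2,i/2].$$
The upper half of $R_i$ is the part $|x|\leq w_i/2$ of $\Pi$, with the vertical sides identified. The function $\sinh\pi z$ maps $\Pi$ conformally onto the upper half-plane slit along $[ir,i\infty)$. Therefore the equation
$$\sinh\pi z=r\sinh(U+iV)$$
defines a conformal map $z\mapsto U+iV$ of $\Pi$ onto the strip $0<V<\pi/2$. The function $V$ is even in $x$. It equals $0$ on the real line and $\pi/2$ on the rest of the boundary of $\Pi$. With $\zeta=\sinh\pi z$ we have
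$$2r\cosh U=|\zeta-ir|+|\zeta+ir|\leq|\zeta-i|+|\zeta+i|=2\cosh\pi x,$$
because $|\zeta-it|+|\zeta+it|$ is an even convex function of $t$. So
$$|U|\leq L_i:=\log\frac{2\cosh(\pi w_i/2)}{r}\qquad\mbox{for}\quad|x|\leq w_i/2.$$
The Dirichlet integral of $V$ over this part of $\Pi$ is the area of its image, which is at most $\pi L_i$.

We take the function $1/2+V/\pi$ in the upper half of $R_i$, and the similar function $1/2-V/\pi$ in the lower half. They agree on the middle circle, and we obtain $\lambda(R_i)\leq2L_i/\pi$. Furthermore,
$$\cosh\frac{\pi w_1}{2}\leq\cosh\frac{\pi w}{4},\qquad
\cosh\frac{\pi w_2}{2}\leq e^{\pi(w_2-w_1)/4}\cosh\frac{\pi w}{4}.$$
Thus (\ref{dir}) and (\ref{par}) imply
$$3w+2(w_2-w_1)\leq\frac4\pi\log\frac{2\cosh(\pi w/4)}{r}+\frac{w_2-w_1}{2}.$$
So $r\leq2e^{-3\pi w/4}\cosh(\pi w/4)$, which is (\ref{sin}).
\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Lemma 2} {\em There is a non-separating ring $R\subset X$ with $\lambda(R)\leq w+\pi h^2$.}
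\vspace{.1in}

{\em Proof}. The case $h=0$ was treated above. For $h>0$, cut $X$ along the middle circles of $C_1$ and $C_2$, and along the four vertical segments of length $h/2$ which join the zeros of $\omega$ to these circles. What remains is a ring $R\supset C_0$. It is a cylinder $0<y<1$ of circumference $w$, with two vertical slits of length $h/2$ issuing from each boundary circle.

On the cylinder without slits, let $d_-$ be the distance to the set of the two lower tips, and $d_+$ the distance to the set of the two upper tips. Put
$$g_\pm=\max\{h/2-d_\pm,0\},\qquad u=y-g_-+g_+.$$
The supports of $g_-$ and $g_+$ lie in $y\leq h$ and $y\geq1-h$, so they are disjoint by Lemma~1. The function $u$ equals $0$ on the lower circle and the lower slits, and $1$ on the upper circle and the upper slits.

As $g_\pm$ vanish on both boundary circles, the integrals of $\partial g_\pm/\partial y$ are zero. Hence
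$$\iint|\nabla u|^2=w+\iint|\nabla g_-|^2+\iint|\nabla g_+|^2\leq w+4\pi(h/2)^2,$$
because $|\nabla g_\pm|\leq1$ and the supports are covered by four discs of radius $h/2$.
\hfill$\Box$
\vspace{.1in}

These two lemmas settle the case $w\leq1.38$. Indeed, the right hand side of (\ref{sin}) is less than $0.252<\sin(\pi/12)$ for $w\geq1$, and less than $0.147<\sin(\pi/20)$ for $w\geq1.3$. So $h<1/6$ for $w\geq1$, and
\begin{equation}\label{tenth}
h<1/10\qquad\mbox{for}\quad w\geq1.3.
\end{equation}
For $w\leq1.38$ we therefore have
$$w+\pi h^2\leq\max\left\{1+\frac{\pi}{9},\ 1.3+\frac{\pi}{36},\ 1.38+\frac{\pi}{100}\right\}<1.412<\sqrt2.$$

\noindent
{\em In the rest of the proof, $w>1.38$, and we put}
$$\Delta=\sqrt2-w<0.0343.$$

The next lemma shows that $X$ has a period matrix close to
$$\tau_0=\frac12\begin{pmatrix}1+i\sqrt2&1\\1&1+i\sqrt2\end{pmatrix}.$$
It is a quantitative version, for our lattices, of the theorems of Gauss and of Korkine and Zolotareff on the densest lattices in dimensions three and four.
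\vspace{.1in}

\noindent
{\bf Lemma 3} {\em We have $\Delta\geq0$, and there is a symplectic basis with $a_1=c$ which has the following properties. If $\langle a_1,a_2\rangle=w\xi$ and $S_{ij}=1/2+\delta_{ij}$, then}
\begin{equation}\label{xi}
0\leq\xi\leq1.7\Delta,\qquad w\leq|a_2|^2\leq w+4.76\Delta,
\end{equation}
\begin{equation}\label{Y}
|Y_{12}|<0.044,\qquad Y_{11}-|Y_{12}|>0.66,\qquad Y_{22}-|Y_{12}|>0.61,
\end{equation}
\begin{equation}\label{delta}
|\delta_{11}|+|\delta_{12}|\leq3\Delta,\qquad|\delta_{12}|+|\delta_{22}|\leq2\Delta.
\end{equation}

{\em Proof}. Let $\Lambda$ be the group of the classes $v$ with $c\cdot v=0$. For $v\in\Lambda$ put
$$v'=v-\frac{\langle c,v\rangle}{w}\,c.$$
These vectors lie in the complex line orthogonal to $c$, on which the intersection form is the area form. As $c$ is primitive, the intersection form on $\Lambda/\Z c$ is unimodular. So the vectors $v'$ form a plane lattice $\Lambda'$ of covolume $1$.

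Choose a basis $v_1',v_2'$ of $\Lambda'$ such that the triangle with the sides $v_1'$, $v_2'$ and $v_3'=-v_1'-v_2'$ has no obtuse angle. Let $x_i$ be the distance from $\langle c,v_i\rangle/w$ to $\Z$. The three numbers $\langle c,v_i\rangle/w$ have an integer sum, and this implies $x_1+x_2+x_3\leq1$. We number the sides so that $\xi:=x_3$ is the smallest of the $x_i$. Then $\xi\leq1/3$.

Put $m_i=|v_i'|^2/w$. The shortest class which projects to $v_i'$ has squared norm $w(m_i+x_i^2)$, and therefore
$$m_i\geq1-x_i^2.$$
Our triangle has area $1/2$, so Heron's formula gives
$$f(m_1,m_2,m_3):=2m_3(m_1+m_2)-m_3^2-(m_1-m_2)^2=2+2\kappa,$$
where $\kappa=2/w^2-1<0.051$. The triple $(m_1,m_2,m_3)$ belongs to the convex cone where each coordinate is at most the sum of the other two. The partial derivatives of $f$ are non-negative in this cone. So $f\leq2+2\kappa$ at each point of the cone whose coordinates do not exceed the $m_i$. We use two such points.

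Since $(1/2-x_1)+(1/2-x_2)\geq\xi$, there are $y_i\in[0,1/2-x_i]$ with $y_1+y_2=\xi$. Then
$$m_i\geq1-(1/2-y_i)^2\geq3/4+(1-\xi)y_i,\qquad i=1,2.$$
These two lower bounds and $1-\xi^2$ lie in $[3/4,1]$, so they form a point of the cone. Using $|y_1-y_2|\leq\xi$, we get
\begin{align*}
2+2\kappa&\geq2(1-\xi^2)(3/2+\xi-\xi^2)-(1-\xi^2)^2-(\xi-\xi^2)^2\\
&=2+2\xi(1-2\xi).
\end{align*}
Thus $\kappa\geq0$, that is, $\Delta\geq0$. As $\xi(1-2\xi)>0.052$ on $[0.06,1/3]$, we also obtain $\xi<0.06$, and then $\xi\leq\kappa/0.88$.

The second point is $(3/4,3/4,1+s)$, where $1+s=\min\{m_3,3/2\}$. It gives $s(1-s)\leq2\kappa<0.102$. Hence $s<0.12$, and $m_3-1=s\leq2\kappa/0.88$.

Put $n=|v_3'|^2$. Since $w\kappa=(1+\sqrt2/w)\Delta\leq2.03\Delta$, and $n\geq w(1-\xi^2)$, our estimates yield
\begin{equation}\label{n}
\xi<0.06,\quad w\xi\leq2.31\Delta,\quad n\leq w+4.62\Delta,\quad1.37<n<1.54.
\end{equation}
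Let $a_1=c$, and let $a_2\in\Lambda$ be a class which projects to $\pm v_3'$ and satisfies $\langle c,a_2\rangle=w\xi$. These two classes generate a primitive isotropic subgroup, so they can be completed to a symplectic basis. With $N=|a_2|^2=n+w\xi^2\geq w$ we have
$$Y_{11}=\frac{N}{wn}=\frac1w+\frac{\xi^2}{n},\qquad Y_{12}=-\frac{\xi}{n},\qquad Y_{22}=\frac1n.$$
Now (\ref{xi}) and (\ref{Y}) follow from (\ref{n}) and $1.38<w\leq\sqrt2$.

By changing $b_1$ and $b_2$ we can add any symmetric integer matrix to $S$. So we may assume that $|\delta_{ij}|\leq1/2$. Put
$$D_j=\sum_{i=1}^2\left(|\delta_{ij}|-\delta_{ij}^2\right).$$
We apply (\ref{norm}) with $k$ equal to the $j$-th unit vector, and choose $p$ so that the coordinates of $p+Sk$ have absolute values $1/2-|\delta_{ij}|$. This gives
\begin{align*}
w&\leq(w+w\xi)(1/2-|\delta_{1j}|)^2+(N+w\xi)(1/2-|\delta_{2j}|)^2+Y_{jj}\\
&\leq\frac{w+N}{4}+\frac{w\xi}{2}-wD_j+Y_{jj}.
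\end{align*}
By (\ref{xi}) and (\ref{n}),
$$E:=Y_{11}-\frac w2+\frac{w\xi}{2}=\frac{w\kappa}{2}+\frac{\xi^2}{n}+\frac{w\xi}{2}\leq2.25\Delta.$$
For $j=1$ we get $wD_1\leq E+(N-w)/4\leq3.44\Delta$. For $j=2$ we get $wD_2\leq E$, because $Y_{22}=Y_{11}-(N-w)/(wn)$ and $wn<4$. So $D_1\leq2.5\Delta$ and $D_2\leq1.7\Delta$. Both numbers are less than $0.09$, whence all $|\delta_{ij}|<0.1$. Therefore $|\delta_{1j}|+|\delta_{2j}|\leq D_j/0.9$, and (\ref{delta}) follows.
\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Lemma 4} {\em We have $h\leq3\Delta$.}
\vspace{.1in}

{\em Proof}. We will find a closed curve on which $\phi$ is almost constant. Take the basis of Lemma 3, and consider the function
$$\theta(z_1,z_2)=\sum_{m\in\Z+1/2}\ \sum_{k\in\Z}
e^{\pi i\left(\mu\tau_{11}+2mk\tau_{12}+k^2\tau_{22}\right)}e^{2\pi i(mz_1+kz_2)},$$
where $\mu=m^2-1/4$. Up to a constant factor, this is a theta function with a half-integer characteristic. By Remark 4 we may identify $X$ with its zero set in the Jacobian. Then $\omega=w\,dz_1+w\xi\,dz_2$.

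As $\theta$ is even, $z\mapsto-z$ is an automorphism of $X$. It changes the sign of every holomorphic differential, so it is $J$. The maps $\phi$ and $\Ima(wz_1+w\xi z_2)$ from $X$ to $\R/\Z$ differ by a constant, and both are odd. Hence
\begin{equation}\label{phi}
\phi\equiv\Ima(wz_1+w\xi z_2)\pmod{\tfrac12\Z}.
\end{equation}

Fix $t$ with $\Delta<t\leq0.04$. We claim that {\em for every real $z_2$, the function $\theta(\cdot,z_2)$ has exactly one zero modulo $1$ in the strip $|\Ima z_1|<t$, counting multiplicity, and no zeros on its boundary.}

Let $\theta_0$ be the series obtained from $\theta$ by replacing all $S_{ij}$ by $1/2$, and let $A_{m,k}$ be its Fourier coefficients. They are real, since for $m=j+1/2$ the number
$$\frac\mu2+mk+\frac{k^2}{2}=\frac{j^2+j}{2}+jk+\frac{k^2+k}{2}$$
is an integer. From $(|m|-|k|)^2\geq1/4$ we have $|2mk|\leq\mu+k^2$. So (\ref{Y}) gives
\begin{equation}\label{A}
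|A_{m,k}|\leq e^{-\pi(0.66\mu+0.61k^2)}\leq\rho^{\mu/2}q^{k^2},\qquad\rho=0.016,\quad q=0.15.
\end{equation}
In the same way, (\ref{delta}) shows that the corresponding coefficients of $\theta$ and $\theta_0$ differ by at most
\begin{equation}\label{diff}
\pi\Delta(3\mu+2k^2)\rho^{\mu/2}q^{k^2}.
\end{equation}
Put $\gamma_m=2\rho^{\mu/2}\cosh(2\pi mt)$ for $m>0$. Then $\gamma_{1/2}<2.016$, $\gamma_{3/2}<0.0344$, $\gamma_{5/2}<10^{-5}$, and each further term is less than $10^{-5}$ times the previous one. Consequently
$$\sum_{m>0}\gamma_m<2.06,\qquad\sum_{m>0}\mu\gamma_m<0.07,\qquad
\sum_{m>1}\gamma_m<0.035,\qquad\sum_{m>1}2m\gamma_m<0.105.$$
We also have $\sum_kq^{k^2}<1.31$ and $\sum_kk^2q^{k^2}<0.31$.

Let $z_2$ be real and $z_1=x\pm it$. Summing (\ref{diff}), we obtain
\begin{equation}\label{err}
|\theta-\theta_0|\leq\pi\Delta\,(3\cdot0.07\cdot1.31+2\cdot2.06\cdot0.31)<1.56\,\pi t.
\end{equation}
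Put $B_m=\sum_kA_{m,k}e^{2\pi ikz_2}$. Then $B_{-m}=\overline{B_m}$, so
$$\theta_0=\sum_{m>0}2|B_m|\cos(2\pi mz_1+\beta_m)$$
with real $\beta_m$. Let $T$ be the term with $m=1/2$. Using $|B_m|\leq1.31\rho^{\mu/2}$, and $\sinh s\leq s\cosh s$ for $s\geq0$, we get
\begin{equation}\label{tail}
|\Rea(\theta_0-T)|<0.05,\qquad|\Ima(\theta_0-T)|<0.14\,\pi t.
\end{equation}

Now we estimate $T$ from below. We have $A_{1/2,0}=1$. The coefficients $A_{1/2,1}$ and $A_{1/2,-1}$ have opposite signs, and the ratio of the smaller absolute value to the larger is $e^{-2\pi|Y_{12}|}>3/4$. So by (\ref{A}),
$$\Rea B_{1/2}\geq1-q/4-\sum_{|k|\geq2}q^{k^2}>0.96.$$
If $|\cos(\pi x+\beta_{1/2})|\geq1/3$, then
$$|\Rea T|>0.64>0.05+1.56\,\pi t.$$
Otherwise $|\sin(\pi x+\beta_{1/2})|>0.94$, and
$$|\Ima T|>1.8\,\pi t>(0.14+1.56)\,\pi t.$$
In view of (\ref{err}) and (\ref{tail}), none of the functions $T+s(\theta-T)$, $0\leq s\leq1$, vanishes on the lines $\Ima z_1=\pm t$. All of them change sign under $z_1\mapsto z_1+1$. By the argument principle, they have the same number of zeros modulo $1$ between these lines. For $T$ this number is one, and the claim follows.

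This zero depends continuously on $z_2\in\R/\Z$. So it traces a closed curve $\sigma\subset X$, whose class is $a_2+jc$ for some integer $j$. By (\ref{phi}), the distance from $\phi$ to $\frac12\Z$ is less than $wt$ on $\sigma$.

Suppose that $h\geq2wt$. The critical values of $\phi$ are at distance $h/2$ from $\frac12\Z$, so $\sigma$ lies in one of the cylinders $C_0,C_1,C_2$. Its class is primitive and different from $\pm c$, and therefore equals $\pm c_1$ or $\pm c_2$. Taking the scalar product with $c$, we see that one of $w_1,w_2$ equals $w|\xi+j|$. Since $0<w_1\leq w_2$, $w_1+w_2=w$ and $0\leq\xi<1/2$, this forces $w_1=w\xi$. Then $h\leq\xi$ by (\ref{height}).

Thus $h\leq\max\{2wt,\xi\}$ in all cases. We let $t\to\Delta$ and use (\ref{xi}) and $2w<3$.
\hfill$\Box$
\vspace{.1in}

Combining Lemmas 2 and 4 with (\ref{tenth}), we obtain
$$\lambda(R)\leq w+\pi h^2\leq w+\frac{3\pi}{10}\Delta
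=\sqrt2-\left(1-\frac{3\pi}{10}\right)\Delta.$$
As $3\pi<10$, this is at most $\sqrt2$, and it is less than $\sqrt2$ unless $\Delta=0$.

Finally, suppose that $X$ contains no non-separating ring with $\lambda<\sqrt2$. Then $w=\sqrt2$, and Lemma 3 shows that $\tau_0$ is a period matrix of $X$. So there is at most one such surface. By (\ref{bolza}), the Bolza surface is one.
\hfill$\Box$
\vspace{.1in}

To obtain the statement in Remark 1, let $X$ be the double cover of the sphere branched over the six points, and let $R'$ be the lower half $0<y<1/2$ of the ring in Lemma 2. The function $2u$, where $u=y$ if $h=0$, shows that
$$\lambda(R')\leq2(w+\pi h^2).$$
This is at most $2\sqrt2$, and less than $2\sqrt2$ unless $X=X_0$. The values of $\phi$ on $R'$ lie strictly between two consecutive points of $\frac12\Z$. So $R'$ is disjoint from $J(R')$, and it projects injectively to the complement of the six points. The core of the projection has a closed lift which is not contractible. Hence it has a positive even number of branch points on each side.

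Conversely, a ring $\Omega$ which separates two of the points from the other four lifts to two disjoint rings with classes $\pm v\neq0$. By (\ref{dir}), $|2v|^2\leq2\lambda(\Omega)$, so $\lambda(\Omega)\geq2w$. For the octahedron this gives $\lambda(\Omega)\geq2\sqrt2$.
\vspace{.1in}

\noindent
{\bf Example}
\vspace{.1in}

We describe an extremal ring explicitly; compare \cite{FMV}. Put $a=\sqrt2-1=\tan(\pi/8)$. The points $\pm a$, $\pm1/a$, $\pm i$ are the vertices of a regular octahedron. Let $I$ be the arc of the extended real line which joins $1/a$ to $-1/a$ through $\infty$, and let $\Omega$ be the complement of $I$ and of the cross $[-a,a]\cup[-i,i]$.

The map $z\mapsto z^2$ is an unramified double covering from $\Omega$ onto the ring
$$\C\setminus\left([-1,a^2]\cup[a^{-2},\infty)\right).$$
The modulus of this last ring is $K'/(2K)$, where $K$ and $K'$ are the complete elliptic integrals for the Legendre modulus $a$. It is classical that $K'/K=\sqrt2$ for $a=\sqrt2-1$. Hence $\lambda(\Omega)=2\sqrt2$. The preimage of $\Omega\cup I$ on the Bolza surface consists of two copies of $\Omega$ joined symmetrically along a closed curve. It is a non-separating ring with $\lambda=\sqrt2$.

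\end{document}
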